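\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\lmax}{\lambda_{\max}}
\DeclareMathOperator{\rot}{rot}

\title[Spectral intervals for integer symmetric matrices]{Intervals containing infinitely many spectra of \\ integer symmetric matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11C20, 15B36. Secondary 05C50, 11R06, 37E10}

\begin{document}

\begin{abstract}
We determine all real intervals that contain the eigenvalues of infinitely many indecomposable integer symmetric matrices.
An interval with endpoints $a<b$ has this property exactly when $\rho(b)+\rho(-a)\geqslant 0$, where $\rho(t)$ is the rotation number of an explicit homeomorphism of the circle.
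The minimal closed intervals with the property form an uncountable family, arising from paths with Sturmian diagonal.
Every interval of length at least $2+\sqrt5$ has the property, an interval of length less than $\sqrt{17}$ has it only if it contains an integer translate of $(-2,2)$, and both constants are sharp.
We also obtain an analogue, for irreducible minimal polynomials of integer symmetric matrices, of Robinson's theorem on conjugate algebraic integers in an interval.
\end{abstract}

\maketitle

\section{Introduction and preliminaries}

\subsection{Introduction}

Let $I$ be a real interval (open, closed, or half-open) with finite endpoints $a<b$.
A symmetric matrix is \textbf{indecomposable} if no simultaneous permutation of its rows and columns splits it into two diagonal blocks.
We call $I$ \textbf{spectral} if infinitely many indecomposable integer symmetric matrices have all their eigenvalues in $I$.
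The term is adapted from Koll\'ar and Sarnak~\cite{KS}, who studied the closed sets that contain the spectra of infinitely many connected cubic graphs.
In this article we find all spectral intervals.

For algebraic integers the corresponding question is classical, and except at one value the answer depends only on the length $b-a$.
If $b-a<4$ then only finitely many monic irreducible integer polynomials have all their zeros in $I$, by work of Schur and P\'olya~\cite{Schur}.
If $b-a>4$ then there are infinitely many, by a theorem of Robinson~\cite{Rob}.
The case of length $4$ with non-integer endpoints is unresolved.

Matrices are known to be more restrictive.
Every totally real algebraic integer is an eigenvalue of an integer symmetric matrix~\cite{Estes}, but further eigenvalues may be unavoidable.
Estes and Guralnick~\cite{EG} conjectured that every monic, separable, totally real integer polynomial is the minimal polynomial of such a matrix, and Dobrowolski~\cite{Dob} disproved this.
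McKee and Yatsyna~\cite{MY} obtained many more counterexamples by showing that an indecomposable positive definite integer symmetric matrix of order $n$ has trace at least $2n-1$.
Robinson's theorem therefore does not tell us which intervals are spectral.

The earlier classifications concern intervals of length close to $4$.
The adjacency matrices of paths show that $(-2,2)$ is spectral, and so are its integer translates.
McKee and Smyth classified the integer symmetric matrices with all eigenvalues in $[-2,2]$ \cite{MS07}, and then those of spectral radius less than $2.019$ \cite{MS12}.
McKee~\cite{McKee} classified those whose extreme eigenvalues differ by less than $4$: an indecomposable one of order more than $12$ has its eigenvalues in an integer translate of $[-2,2]$.
Greaves~\cite{Greaves} extended that classification to Hermitian matrices over quadratic integer rings.
We know of no previous criterion for a general interval.

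Our criterion involves a map of the circle.
Put $\tau=(1+\sqrt5)/2$, so that the interval $[\tau^{-1},\tau)$ has length $1$.
For $y\in\R$, let $\langle y\rangle$ be the element of this interval that is congruent to $y$ modulo $1$.
For $t\in\R$ define
\[
	g(y):=\langle y\rangle+\frac{1}{\langle y\rangle},\qquad
	F_t(y):=y+t-g(y),\qquad
	\rho(t):=\lim_{n\to\infty}\frac{F_t^{\,n}(0)}{n}.
\]
Modulo $1$, the map $F_t$ is $x\mapsto t-1/x$ on $[\tau^{-1},\tau)$.
It is a homeomorphism of the circle, and $\rho(t)$ is its rotation number.
For $\theta\in\R$ define
\[
	\beta(\theta):=\min\{t\in\R \mid \rho(t)\geqslant\theta\}
	\qquad\text{and}\qquad
	I_\theta:=[-\beta(-\theta),\,\beta(\theta)].
\]
For example, $I_0=[-2,2]$ and $I_{1/3}=[-\sqrt3,1+\sqrt2]$.

Section~\ref{sec:2} reduces the problem to paths and bounds the trace of a path in terms of $\rho$.
In Section~\ref{sec:3} we show that a single family of paths is extremal for the largest and the smallest eigenvalue simultaneously.
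Together these give the following classification.

\begin{theorem}\label{thm:main}
	The following are equivalent:
	\begin{enumerate}
		\item $I$ is spectral;
		\item $\rho(b)+\rho(-a)\geqslant0$;
		\item $[a,b]$ contains $I_\theta$ for some $\theta\in\R$.
	\end{enumerate}
	The intervals $I_\theta$ are distinct, and they are precisely the minimal closed spectral intervals.
\end{theorem}

In place of the single threshold $4$ there are now two thresholds.

\begin{theorem}\label{thm:lengths}
	Every interval of length at least $2+\sqrt5$ is spectral.
	An interval of length less than $\sqrt{17}$ is spectral if and only if it contains $(m-2,m+2)$ for some $m\in\Z$.
	Neither constant can be improved.
\end{theorem}

In particular, no interval of length $4$ with non-integer endpoints is spectral.
In Section~\ref{sec:4} we return to polynomials and prove the following.

\begin{theorem}\label{thm:poly}
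	\leavevmode
	\begin{enumerate}
		\item Suppose that $\rho(b)+\rho(-a)<0$.
		Then only finitely many integer polynomials with all zeros in $I$ are the minimal polynomial of a Hermitian matrix over $\Z$ or over some quadratic integer ring.
		\item Suppose that $\rho(b)+\rho(-a)\geqslant0$ and that $[a,b]$ is not equal to $I_\theta$ for any irrational $\theta$.
		Then infinitely many irreducible polynomials with all zeros in $I$ are the minimal polynomial of an integer symmetric matrix.
	\end{enumerate}
\end{theorem}

The intervals excluded from (2) are spectral, but for them we have not been able to decide whether infinitely many of the minimal polynomials are irreducible.

Several ingredients have antecedents.
A greedy choice of integers in a continued fraction recurrence was used by Shearer~\cite{Shearer} to study the spectral radii of caterpillars.
Sturmian sequences solve a number of other extremal problems \cite{Bousch,Hajek}, and Jacobi matrices with Sturmian diagonal are familiar as models of quasicrystals~\cite{BIST}.
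Piecewise M\"obius circle maps with a break appear in the work of Khanin and Vul~\cite{KV}.

\subsection{Charged paths and rotation numbers}

The \textbf{graph} of a Hermitian matrix $A=(a_{ij})$ has a vertex for each row, with distinct vertices $i$ and $j$ adjacent when $a_{ij}\ne0$.
It is connected exactly when $A$ is indecomposable.
As in \cite{MS07}, the entry $a_{ii}$ is the \textbf{charge} of the vertex $i$.
We write $\lmax(A)$ for the largest eigenvalue of $A$.

For integers $v_1,\dots,v_n$, the \textbf{charged path} $P(v_1,\dots,v_n)$ is the tridiagonal matrix with diagonal $v_1,\dots,v_n$ and with every entry next to the diagonal equal to $1$.
Conjugating by $\operatorname{diag}(1,-1,1,\dots)$ shows that
\begin{equation}\label{eq:neg}
	-P(v_1,\dots,v_n)\ \text{ is similar to }\ P(-v_1,\dots,-v_n).
\end{equation}
We apply the Perron--Frobenius theorem to indecomposable real symmetric matrices with nonnegative off-diagonal entries; this is legitimate after adding a scalar matrix.

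By a \textbf{lift} we mean an increasing homeomorphism $F$ of $\R$ such that $F(y+1)=F(y)+1$.
We need the following standard facts, for which see \cite[Chapter~11]{KH}.

\begin{lemma}\label{lem:rot}
	Each lift $F$ has a rotation number $\rot F$ with the following properties.
	\begin{enumerate}
		\item $\lvert F^n(y)-y-n\rot F\rvert\leqslant1$ for all $y\in\R$ and $n\geqslant0$.
		\item The rotation number is continuous in $F$ for the uniform norm.
		If $F\leqslant G$ then $\rot F\leqslant\rot G$.
		If $F<G$ everywhere and $\rot F$ is irrational then $\rot F<\rot G$.
		\item For coprime integers $p$ and $q\geqslant1$, we have $\rot F=p/q$ if and only if $F^q(y)=y+p$ for some $y$.
		\item If $\rot F=\theta$ is irrational then there is a continuous nondecreasing function $h$ on $\R$ with $h(y+1)=h(y)+1$ and $h(F(y))=h(y)+\theta$.
	\end{enumerate}
\end{lemma}

The function $x+1/x$ equals $\sqrt5$ at both $\tau^{-1}$ and $\tau$, and it exceeds $\sqrt5$ at every positive $x$ outside $[\tau^{-1},\tau]$.
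Hence $g$ is continuous, has period $1$, has range $[2,\sqrt5]$, and satisfies
\begin{equation}\label{eq:g}
	g(x)\leqslant x+1/x\qquad\text{for all }x>0.
\end{equation}
Away from $\tau+\Z$ we have $F_t'(y)=\langle y\rangle^{-2}>0$.
So $F_t$ is a lift and $\rho(t)=\rot F_t$.
By Lemma~\ref{lem:rot}, the function $\rho$ is continuous and nondecreasing, and
\begin{equation}\label{eq:rho}
	\rho(t+1)=\rho(t)+1,\qquad \rho(t)\geqslant t-\sqrt5,\qquad \rho(t)=0\iff 2\leqslant t\leqslant\sqrt5.
\end{equation}
The last statement holds because $F_t$ has a fixed point exactly when $t$ is a value of $g$.
It follows that $\beta$ is well defined and strictly increasing, that $\rho(\beta(\theta))=\theta$, and that $\beta(\theta+1)=\beta(\theta)+1$.
Moreover,
\begin{equation}\label{eq:contain}
	I_\theta\subseteq[a,b]\iff-\rho(-a)\leqslant\theta\leqslant\rho(b).
\end{equation}

\section{Intervals containing only finitely many spectra}
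\label{sec:2}

In this section we bound the order of an indecomposable matrix with all eigenvalues in $[a,b]$ when $\rho(b)+\rho(-a)$ is negative.

\subsection{Interlacing and reduction to paths}

Call a Hermitian matrix \textbf{admissible} if its diagonal entries are integers and each of its nonzero entries has absolute value at least $1$.
Integer symmetric matrices are admissible, as are Hermitian matrices over imaginary quadratic integer rings.

\begin{lemma}\label{lem:reduce}
	Let $A$ be an admissible matrix with all eigenvalues in $[a,b]$, and let $v_1,\dots,v_n$ be the charges along an induced path in its graph.
	Then
	\[
		\lmax(P(v_1,\dots,v_n))\leqslant b\qquad\text{and}\qquad\lmax(P(-v_1,\dots,-v_n))\leqslant-a.
	\]
\end{lemma}

\begin{proof}
	Let $B$ be the principal submatrix on the path.
	By Cauchy's interlacing theorem, $\lmax(B)\leqslant b$.
	Since $B$ is tridiagonal, conjugation by a suitable diagonal unitary matrix replaces each off-diagonal entry by its absolute value.
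	The resulting matrix is entrywise at least $P(v_1,\dots,v_n)$, so the Perron--Frobenius theorem gives the first inequality.
	For the second, apply the first to $-A$.
\end{proof}

The next lemma will bound the vertex degrees, and it also supplies one of the constants in Theorem~\ref{thm:lengths}.

\begin{lemma}\label{lem:long}
	If $b-a\geqslant2+\sqrt5$ then $\rho(b)+\rho(-a)\geqslant0$.
\end{lemma}

\begin{proof}
	The function $g(y)+g(\tau-y)$ is convex between consecutive points of $\Z\cup(\tau+\Z)$, and at each of these points it equals $2+\sqrt5$.
	Hence it is at most $2+\sqrt5$ everywhere.
	The lift $G(y):=\tau-F_{-a}(\tau-y)$ has rotation number $-\rho(-a)$, and
	\[
		G(y)=y+a+g(\tau-y)\leqslant y+a+2+\sqrt5-g(y)\leqslant F_b(y).
	\]
	Now apply Lemma~\ref{lem:rot}(2).
\end{proof}

\subsection{The total charge of a path}

The following inequality is the source of the map $F_t$.

\begin{lemma}\label{lem:charge}
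	If $\lmax(P(v_1,\dots,v_n))\leqslant t$ then $v_1+\dots+v_n<n\rho(t)+4$.
\end{lemma}

\begin{proof}
	As $\rho$ is nondecreasing, we may assume that $t$ is the largest eigenvalue.
	Let $(u_1,\dots,u_n)$ be a positive eigenvector for $t$, put $u_{n+1}=0$, and for $1\leqslant k\leqslant n$ set
	\[
		x_k=u_{k+1}/u_k,\qquad y_k=v_1+\dots+v_k+x_k.
	\]
	The eigenvalue equations say that $x_1=t-v_1$ and that $x_{k+1}=t-v_{k+1}-1/x_k$ for $k<n$.
	In particular $y_1=t$.
	For $k<n$ we have $x_k>0$, and $x_k\equiv y_k\pmod1$ because the charges are integers.
	Hence, by \eqref{eq:g},
	\[
		y_{k+1}=y_k+t-(x_k+1/x_k)\leqslant y_k+t-g(y_k)=F_t(y_k).
	\]
	Since $F_t$ is increasing, induction gives $y_n\leqslant F_t^{\,n-1}(t)$.
	Using $x_n=0$, Lemma~\ref{lem:rot}(1), and \eqref{eq:rho}, we obtain
	\[
		v_1+\dots+v_n=y_n\leqslant t+(n-1)\rho(t)+1\leqslant n\rho(t)+\sqrt5+1.\qedhere
	\]
\end{proof}

\begin{proposition}\label{pro:finite}
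	Suppose that $\rho(b)+\rho(-a)=-\delta<0$.
	Then every indecomposable admissible matrix with all eigenvalues in $[a,b]$ has order less than $3^{8/\delta}$.
\end{proposition}

\begin{proof}
	Let $A$ be such a matrix.
	By Lemma~\ref{lem:long} we have $b-a<2+\sqrt5$.
	Subtracting $(a+b)/2$ from the diagonal of $A$ leaves a matrix of operator norm at most $(b-a)/2<\sqrt5$.
	Each of its rows has squared length less than $5$, so each vertex has at most $4$ neighbours.

	Let $n-1$ be the diameter of the graph of $A$.
	A shortest path between two vertices at this distance is an induced path on $n$ vertices, with charges $v_1,\dots,v_n$, say.
	Lemmas~\ref{lem:reduce} and \ref{lem:charge} give
	\[
		\sum_{k=1}^n v_k<n\rho(b)+4\qquad\text{and}\qquad-\sum_{k=1}^n v_k<n\rho(-a)+4.
	\]
	Adding these, we find that $n<8/\delta$.
	A connected graph with maximum degree at most $4$ and diameter $n-1$ has at most $2\cdot3^{n-1}-1$ vertices.
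\end{proof}

\section{Minimal intervals and Sturmian families}
\label{sec:3}

\subsection{The infinite families}

Let $\theta\in\R$, and choose any $\gamma\in\R$ such that $\gamma+k\theta\notin\Z$ for all $k\in\Z$.
From now on we write
\begin{equation}\label{eq:sturm}
	v_k=\lfloor\gamma+k\theta\rfloor-\lfloor\gamma+(k-1)\theta\rfloor\qquad(k\in\Z),
\end{equation}
and we call $S_n(\theta):=P(v_1,\dots,v_n)$ a \textbf{Sturmian path of slope} $\theta$.
Rational slopes are allowed; for $\theta=p/q$ the charges have period $q$ and each period has sum $p$.
In all cases $\lvert v_1+\dots+v_n-n\theta\rvert<1$.
Because no $\gamma+k\theta$ is an integer, replacing $(\theta,\gamma)$ by $(-\theta,-\gamma)$ replaces each $v_k$ by $-v_k$.

\begin{lemma}\label{lem:orbit}
	Let $F$ be a lift with rotation number $\theta$.
	Then $F$ has an orbit $y_k=F^k(y_0)$ such that $\lfloor y_k-\tau^{-1}\rfloor=\lfloor\gamma+k\theta\rfloor$ for all $k\in\Z$.
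\end{lemma}

\begin{proof}
	\emph{Case 1.} Suppose that $\theta$ is irrational.
	Take $h$ as in Lemma~\ref{lem:rot}(4), adding a constant so that $h(\tau^{-1})=0$.
	Since $h$ is surjective, we can choose $y_0$ with $h(y_0)=\gamma$.
	If $m=\lfloor y_k-\tau^{-1}\rfloor$ then applying $h$ to $m+\tau^{-1}\leqslant y_k<m+1+\tau^{-1}$ gives $m\leqslant\gamma+k\theta\leqslant m+1$.
	As $\gamma+k\theta$ is not an integer, its floor is $m$.

	\emph{Case 2.} Suppose that $\theta=p/q$ in lowest terms.
	Choose $y$ with $F^q(y)=y+p$.
	The set $\{F^i(y)+m\mid i,m\in\Z\}$ has exactly $q$ points modulo $1$, since a shorter period would give $\theta$ a smaller denominator.
	List its points in increasing order as $(z_j)_{j\in\Z}$, where $z_0$ is the least one that is at least $\tau^{-1}$.
	Then $z_{j+q}=z_j+1$ and $\lfloor z_j-\tau^{-1}\rfloor=\lfloor j/q\rfloor$.
	The map $F$ is an increasing bijection of this set, so it shifts the index by a constant.
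	From $F^q(y)=y+p$ we see that the constant is $p$.
	Take $y_0=z_{\lfloor q\gamma\rfloor}$.
	Then
	\[
		\lfloor y_k-\tau^{-1}\rfloor=\left\lfloor\frac{\lfloor q\gamma\rfloor+kp}{q}\right\rfloor=\lfloor\gamma+k\theta\rfloor.\qedhere
	\]
\end{proof}

\begin{proposition}\label{pro:sturm}
	For all $\theta\in\R$ and $n\geqslant1$, every eigenvalue of $S_n(\theta)$ lies in the interior of $I_\theta$.
\end{proposition}

\begin{proof}
	Put $t=\beta(\theta)$, so that $F_t$ has rotation number $\theta$.
	Let $(y_k)$ be the orbit given by Lemma~\ref{lem:orbit}, and set $x_k=\langle y_k\rangle>0$.
	Then $y_k-x_k=\lfloor\gamma+k\theta\rfloor$, and so the relation $y_k=F_t(y_{k-1})$ becomes
	\[
		x_k=t-v_k-1/x_{k-1}.
	\]
	Define positive numbers $u_k$ by $u_0=1$ and $u_{k+1}=x_ku_k$.
	They satisfy
	\[
		u_{k-1}+v_ku_k+u_{k+1}=tu_k.
	\]
	Thus the positive vector $u=(u_1,\dots,u_n)^\top$ satisfies $S_n(\theta)u\leqslant tu$, with strict inequality in the first coordinate.
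	Taking the inner product with a positive eigenvector for the largest eigenvalue gives $\lmax(S_n(\theta))<\beta(\theta)$.

	The same argument for $(-\theta,-\gamma)$ gives $\lmax(P(-v_1,\dots,-v_n))<\beta(-\theta)$.
	By \eqref{eq:neg}, the smallest eigenvalue of $S_n(\theta)$ exceeds $-\beta(-\theta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
	A symmetric matrix with all eigenvalues in $I$ has bounded entries, so there are only finitely many such integer matrices of each order.
	Hence (1) implies (2) by Proposition~\ref{pro:finite}.
	By \eqref{eq:contain}, (2) implies (3).
	If (3) holds then $I$ contains the interior of $I_\theta$, and (1) follows from Proposition~\ref{pro:sturm}.

	Both endpoints of $I_\theta$ are strictly increasing functions of $\theta$, so none of these intervals contains another.
	The last assertion now follows from the equivalence of (1) and (3).
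\end{proof}

\subsection{Lengths of the minimal intervals}

For rational slopes, $\beta$ can be computed from a single period.

\begin{lemma}\label{lem:periodic}
	Let $\theta$ be rational, let $(u_k)_{k\in\Z}$ be a periodic sequence of positive numbers, and put $w_k=u_{k-1}+v_ku_k+u_{k+1}$.
	\begin{enumerate}
		\item If $w_k\geqslant tu_k$ for all $k$ then $\beta(\theta)\geqslant t$.
		\item If $w_k\leqslant tu_k$ for all $k$ then $\beta(\theta)\leqslant t$.
	\end{enumerate}
\end{lemma}

\begin{proof}
	Let $u=(u_1,\dots,u_n)^\top$.
	In (1), the Rayleigh quotient of $S_n(\theta)$ at $u$ is at least $t-O(1/n)$, and it is less than $\beta(\theta)$ by Proposition~\ref{pro:sturm}.
	In (2), we have $S_n(\theta)u\leqslant tu$, so $\lmax(S_n(\theta))\leqslant t$.
	Lemma~\ref{lem:charge} then gives $n\theta-1<n\rho(t)+4$ for all $n$, whence $\rho(t)\geqslant\theta$.
\end{proof}

Thus $\beta(p/q)$ is the largest eigenvalue of a cycle whose charges run through a whole number of periods of \eqref{eq:sturm}.
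For alternating charges $0$ and $1$ this eigenvalue satisfies $t(t-1)=4$.
Since $\beta(-1/2)=\beta(1/2)-1$, we get
\begin{equation}\label{eq:half}
	I_{1/2}=\left[\frac{1-\sqrt{17}}2,\ \frac{1+\sqrt{17}}2\right].
\end{equation}
Table~\ref{tab:intervals} gives further examples; the proofs do not rely on it.

\begin{table}[h]
	\begin{center}
	\begin{tabular}{|c|c|c|c|c|c|c|c|}
		\hline
		$\theta$ & $0$ & $1/6$ & $1/5$ & $1/4$ & $1/3$ & $2/5$ & $1/2$\\
		\hline
		$-\beta(-\theta)$ & $-2$ & $-1.891$ & $-1.861$ & $-1.814$ & $-1.732$ & $-1.675$ & $-1.562$\\
		$\beta(\theta)$ & $2$ & $2.278$ & $2.303$ & $2.343$ & $2.414$ & $2.481$ & $2.562$\\
		\hline
	\end{tabular}
	\end{center}
	\caption{Endpoints of some minimal spectral intervals, to three decimal places.}
	\label{tab:intervals}
\end{table}

\begin{proposition}\label{pro:short}
	If $\theta\notin\Z$ then $I_\theta$ has length at least $\sqrt{17}$.
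\end{proposition}

\begin{proof}
	The length $L(\theta)=\beta(\theta)+\beta(-\theta)$ is even and has period $1$, so we may assume that $0<\theta\leqslant1/2$.
	Note that $4.12<\sqrt{17}<4.124$.

	\emph{Case 1.} Suppose that $0<\theta\leqslant1/5$.
	For the slopes $\pm1/6$ and $-1/5$, each period contains exactly one nonzero charge, equal to the sign of the slope.
	Starting at that charge, take the sequences $(u_k)$ with periods
	\[
		(t^3-3t,\ t^2-2,\ t,\ 2,\ t,\ t^2-2)\qquad\text{and}\qquad(t^2-t-1,\ t-1,\ 1,\ 1,\ t-1)
	\]
	respectively.
	They are positive for $t>\sqrt3$, and $w_k=tu_k$ wherever the charge is zero.
	At the nonzero charge, the condition $w_k\geqslant tu_k$ reads
	\[
	\begin{array}{lll}
		2(t^2-2)\geqslant(t-1)(t^3-3t) & \text{for slope }1/6, & \text{which holds at }t=2.27;\\[2pt]
		2(t^2-2)\geqslant(t+1)(t^3-3t) & \text{for slope }{-1/6}, & \text{which holds at }t=1.89;\\[2pt]
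		2(t-1)\geqslant(t+1)(t^2-t-1) & \text{for slope }{-1/5}, & \text{which holds at }t=1.86.
	\end{array}
	\]
	By Lemma~\ref{lem:periodic}, $\beta(1/6)\geqslant2.27$, $\beta(-1/6)\geqslant1.89$, and $\beta(-1/5)\geqslant1.86$.
	Also $\beta(\theta)>\sqrt5$ for all $\theta>0$, by \eqref{eq:rho}.
	As $\beta$ is increasing, we have $L(\theta)>\sqrt5+1.89>4.126$ for $0<\theta\leqslant1/6$, and $L(\theta)\geqslant2.27+1.86=4.13$ for $1/6\leqslant\theta\leqslant1/5$.

	\emph{Case 2.} Suppose that $1/5\leqslant\theta\leqslant1/2$.
	Each $v_k$ is $0$ or $1$, the value $1$ has density $\theta$, and $v_kv_{k+1}=0$ for all $k$.
	Put $s=\theta(1-\theta)$, and define $e,f\in\R^n$ by
	\[
		e_k=1/\sqrt n,\qquad f_k=(v_k-\theta)/\sqrt{ns}.
	\]
	As $n\to\infty$, the Gram matrix of $e$ and $f$ tends to the identity.
	The matrix of the quadratic form of $P(\pm v_1,\dots,\pm v_n)$ on the pair $(e,\pm f)$ tends to
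	\[
		M_\pm=\begin{pmatrix}2\pm\theta&\sqrt s\\[2pt] \sqrt s&-\frac{2\theta}{1-\theta}\pm(1-\theta)\end{pmatrix}.
	\]
	Proposition~\ref{pro:sturm} therefore gives $\beta(\pm\theta)\geqslant\lmax(M_\pm)$, and so $L(\theta)\geqslant\lmax(M_++M_-)$.

	Let $\varepsilon=\sqrt{17}-4$, so that $\varepsilon^2+8\varepsilon=1$.
	The value of the characteristic polynomial of $M_++M_-$ at $\sqrt{17}$ is
	\[
		\varepsilon^2+\frac{4\varepsilon}{1-\theta}-4\theta(1-\theta).
	\]
	This is a convex function of $\theta$ on $[1/5,1/2]$.
	It vanishes at $\theta=1/2$ and equals $9/25-3\varepsilon<0$ at $\theta=1/5$.
	Hence it is at most $0$ throughout, and $\lmax(M_++M_-)\geqslant\sqrt{17}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lengths}]
	The first assertion follows from Lemma~\ref{lem:long} and Theorem~\ref{thm:main}.
	For $m\in\Z$ we have $I_m=[m-2,m+2]$ by \eqref{eq:rho}, so the second follows from Proposition~\ref{pro:short} and Theorem~\ref{thm:main}.

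	For small $\varepsilon>0$, the interval $[-2+\varepsilon,\sqrt5]$ is not spectral, since $\rho(\sqrt5)=0$ and $\rho(2-\varepsilon)<0$.
	The interval \eqref{eq:half} is spectral, has length $\sqrt{17}$, and contains no integer translate of $(-2,2)$.
	So both constants are sharp.
\end{proof}

\section{Irreducible minimal polynomials}
\label{sec:4}

The characteristic polynomials of Sturmian paths may factorise, so to obtain irreducible polynomials we close the paths into cycles.
We use the following cyclotomic version of Hilbert's irreducibility theorem, due to Dvornicich and Zannier.
Here $\Q^{\mathrm{ab}}$ is the field generated over $\Q$ by all roots of unity.

\begin{lemma}\label{lem:DZ}\cite[Corollary~1]{DZ}
	Let $\Phi\in\Q^{\mathrm{ab}}[z,x]$ have positive degree in $x$, and suppose that $\Phi(z^m,x)$ is irreducible over $\Q^{\mathrm{ab}}$ for every positive integer $m$.
	Then $\Phi(\zeta,x)$ is irreducible over $\Q^{\mathrm{ab}}$ for all but finitely many roots of unity $\zeta$.
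\end{lemma}

Fix $\theta=p/q$ in lowest terms, take the charges \eqref{eq:sturm}, and define
\[
	T(x):=\begin{pmatrix}x-v_q&-1\\1&0\end{pmatrix}\cdots\begin{pmatrix}x-v_1&-1\\1&0\end{pmatrix},
	\qquad\Delta(x):=\operatorname{tr}T(x).
\]
Then $\det T(x)=1$, and $\Delta(x)=x^q-px^{q-1}+\cdots$ has integer coefficients.
The matrix $T(x)$ represents the shift by $q$ places on the two-dimensional space of solutions of
\begin{equation}\label{eq:rec}
	u_{k-1}+v_ku_k+u_{k+1}=xu_k\qquad(k\in\Z).
\end{equation}

\begin{lemma}\label{lem:bands}
	If $x\in\C$ and $\Delta(x)\in(-2,2)$ then $x$ lies in the interior of $I_\theta$.
\end{lemma}

\begin{proof}
	The eigenvalues of $T(x)$ have absolute value $1$, so \eqref{eq:rec} has a nonzero solution for which $\lvert u_k\rvert$ is periodic.
	The Rayleigh quotient of $S_n(\theta)$ at $(u_1,\dots,u_n)^\top$ tends to $x$ as $n\to\infty$.
	By Proposition~\ref{pro:sturm}, $x$ is real and lies in $I_\theta$.
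	The set of real $x$ with $\lvert\Delta(x)\rvert<2$ is open, so it lies in the interior.
\end{proof}

\begin{lemma}\label{lem:irred}
	Let $\Phi(z,x)=z^2-\Delta(x)z+1$.
	Then $\Phi(z^m,x)$ is irreducible in $\C[z,x]$ for every positive integer $m$.
\end{lemma}

\begin{proof}
	The polynomial is monic in $z$, so it suffices to prove irreducibility over $\C(x)$.
	Since $\Delta$ is nonconstant, $\Delta^2-4$ is not a square.
	Hence a solution $w$ of $w+w^{-1}=\Delta(x)$ generates a quadratic extension $K$ of $\C(x)$, and we must show that $z^m-w$ is irreducible over $K$.
	As $K$ contains all roots of unity, it is enough to show that $w$ is not an $\ell$-th power in $K$ for any prime $\ell$.

	Suppose that $w=Y^\ell$ with $Y\in K$, and let $Y'$ be the conjugate of $Y$ over $\C(x)$.
	Then $(YY')^\ell=1$, so $\eta:=YY'$ is a root of unity.
	Also $Y$ is integral over $\C[x]$, so $Q:=Y+Y'$ belongs to $\C[x]$.
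	Expressing a power sum in terms of the elementary symmetric functions, we get
	\[
		\Delta=Y^\ell+(Y')^\ell=D(Q),\qquad\text{where } D(X)=X^\ell-\ell\eta X^{\ell-2}+\cdots\in\Z[\eta][X].
	\]
	Thus $q=\ell d$, where $d=\deg Q\geqslant1$, and the leading coefficient $c$ of $Q$ satisfies $c^\ell=1$.

	Let $\xi$ be a zero of $D$; it is an algebraic integer.
	The monic polynomial $c^{-1}(Q-\xi)$ divides $\Delta$, so its coefficients are algebraic integers.
	The same is therefore true of $c^{-1}Q=x^d-\sigma x^{d-1}+\cdots$.
	Since $\Delta-Q^\ell$ has degree at most $q-2$, comparing coefficients of $x^{q-1}$ gives $p=\ell\sigma$.
	So $p/\ell$ is an algebraic integer, and $\ell$ divides both $p$ and $q$.
	This is a contradiction.
\end{proof}

\begin{proposition}\label{pro:irred}
	For each rational $\theta$, there are infinitely many irreducible polynomials that have all zeros in the interior of $I_\theta$ and are the minimal polynomial of an integer symmetric matrix.
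\end{proposition}

\begin{proof}
	Let $N\geqslant2$ be a power of $2$, and let $\zeta$ be a primitive $4N$-th root of unity.
	The minimal polynomial $\Psi_N$ of $\zeta+\zeta^{-1}$ has degree $N$, has all its zeros in $(-2,2)$, and satisfies $\Psi_N(z+z^{-1})=z^N+z^{-N}$.
	Put $f_N(x)=\Psi_N(\Delta(x))$.
	By Lemma~\ref{lem:bands}, all zeros of $f_N$ lie in the interior of $I_\theta$.

	By Lemmas~\ref{lem:DZ} and \ref{lem:irred}, for all large $N$ the polynomial $\Delta(x)-\zeta-\zeta^{-1}$ is irreducible over $\Q(\zeta+\zeta^{-1})$.
	Any zero of it then generates a field that contains $\zeta+\zeta^{-1}$ and has degree $Nq=\deg f_N$ over $\Q$.
	Hence $f_N$ is irreducible for all large $N$.

	Let $C_N$ be obtained from $S_{2Nq}(\theta)$ by putting $-1$ in the top right and bottom left corners.
	A number $x$ is an eigenvalue of $C_N$ if and only if \eqref{eq:rec} has a nonzero solution with $u_{k+2Nq}=-u_k$ for all $k$.
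	This happens if and only if $T(x)$ has an eigenvalue $z$ with $z^{2N}=-1$, that is, if and only if $f_N(x)=0$.
	Since $C_N$ is symmetric, its minimal polynomial is $f_N$ whenever $f_N$ is irreducible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
	(1) Let $f\in\Z[x]$ have all zeros in $I$, and suppose that $f$ is the minimal polynomial of a Hermitian matrix $A$ over $R$, where $R$ is $\Z$ or a quadratic integer ring.

	Suppose first that $R=\Z[\omega]$ is real quadratic.
	Estes and Guralnick~\cite{EG} proved that every monic, separable, totally real integer polynomial of degree at most $4$ is the minimal polynomial of an integer symmetric matrix.
	So there is such a matrix $W$ with the same minimal polynomial as $\omega$.
	Substituting $W$ for $\omega$ in each entry is an injective ring homomorphism, and it takes $A$ to an integer symmetric matrix with minimal polynomial $f$.

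	We may therefore assume that $R$ is $\Z$ or imaginary quadratic, so that $A$ is admissible.
	The characteristic polynomial of each indecomposable block of $A$ has coefficients in $R\cap\R=\Z$ and zeros in $I$.
	By Proposition~\ref{pro:finite}, its degree is bounded in terms of $I$ alone.
	There are only finitely many such polynomials, and hence only finitely many possible zeros of $f$.
	As $f$ is monic and separable, (1) follows.

	(2) Suppose that $\rho(b)=-\rho(-a)=\theta$ with $\theta$ irrational.
	By Lemma~\ref{lem:rot}(2), $\rho$ takes each irrational value only once.
	Hence $b=\beta(\theta)$ and $-a=\beta(-\theta)$, which is the excluded case.
	In every other case the nonempty interval $[-\rho(-a),\rho(b)]$ contains a rational number $\theta$.
	Then $I$ contains the interior of $I_\theta$ by \eqref{eq:contain}, and Proposition~\ref{pro:irred} applies.
\end{proof}

To illustrate, the interval $[-1.99,\sqrt5]$ has length greater than $4.22$, so by Robinson's theorem it contains all the zeros of infinitely many monic irreducible integer polynomials.
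Only finitely many of these are minimal polynomials of integer symmetric matrices.
The shorter interval $I_{1/2}$, of length less than $4.13$, contains all the zeros of infinitely many irreducible minimal polynomials of such matrices.

\begin{thebibliography}{99}

\bibitem{BIST} J.~Bellissard, B.~Iochum, E.~Scoppola, and D.~Testard, \emph{Spectral properties of one-dimensional quasi-crystals}, Comm. Math. Phys. \textbf{125} (1989), 527--543.

\bibitem{Bousch} T.~Bousch, \emph{Le poisson n'a pas d'ar\^etes}, Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{36} (2000), 489--508.

\bibitem{Dob} E.~Dobrowolski, \emph{A note on integer symmetric matrices and Mahler's measure}, Canad. Math. Bull. \textbf{51} (2008), 57--59.

\bibitem{DZ} R.~Dvornicich and U.~Zannier, \emph{Cyclotomic Diophantine problems (Hilbert irreducibility and invariant sets for polynomial maps)}, Duke Math. J. \textbf{139} (2007), 527--554.

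\bibitem{Estes} D.~R. Estes, \emph{Eigenvalues of symmetric integer matrices}, J. Number Theory \textbf{42} (1992), 292--296.

\bibitem{EG} D.~R. Estes and R.~M. Guralnick, \emph{Minimal polynomials of integral symmetric matrices}, Linear Algebra Appl. \textbf{192} (1993), 83--99.

\bibitem{Greaves} G.~Greaves, \emph{Small-span Hermitian matrices over quadratic integer rings}, Math. Comp. \textbf{84} (2015), 409--424.

\bibitem{Hajek} B.~Hajek, \emph{Extremal splittings of point processes}, Math. Oper. Res. \textbf{10} (1985), 543--556.

\bibitem{KH} A.~Katok and B.~Hasselblatt, \emph{Introduction to the modern theory of dynamical systems}, Cambridge University Press, 1995.

\bibitem{KV} K.~M. Khanin and E.~B. Vul, \emph{Circle homeomorphisms with weak discontinuities}, Adv. Soviet Math. \textbf{3} (1991), 57--98.

\bibitem{KS} A.~J. Koll\'ar and P.~Sarnak, \emph{Gap sets for the spectra of cubic graphs}, Comm. Amer. Math. Soc. \textbf{1} (2021), 1--38.

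\bibitem{McKee} J.~McKee, \emph{Small-span characteristic polynomials of integer symmetric matrices}, Algorithmic number theory, Lecture Notes in Comput. Sci., vol. 6197, Springer, 2010, pp.~270--284.

\bibitem{MS07} J.~McKee and C.~Smyth, \emph{Integer symmetric matrices having all their eigenvalues in the interval $[-2,2]$}, J. Algebra \textbf{317} (2007), 260--290.

\bibitem{MS12} J.~McKee and C.~Smyth, \emph{Integer symmetric matrices of small spectral radius and small Mahler measure}, Int. Math. Res. Not. (2012), 102--136.

\bibitem{MY} J.~McKee and P.~Yatsyna, \emph{A trace bound for positive definite connected integer symmetric matrices}, Linear Algebra Appl. \textbf{444} (2014), 227--230.

\bibitem{Rob} R.~M. Robinson, \emph{Intervals containing infinitely many sets of conjugate algebraic integers}, Studies in mathematical analysis and related topics, Stanford University Press, 1962, pp.~305--315.

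\bibitem{Schur} I.~Schur, \emph{\"Uber die Verteilung der Wurzeln bei gewissen algebraischen Gleichungen mit ganzzahligen Koeffizienten}, Math. Z. \textbf{1} (1918), 377--402.

\bibitem{Shearer} J.~B. Shearer, \emph{On the distribution of the maximum eigenvalue of graphs}, Linear Algebra Appl. \textbf{114/115} (1989), 17--20.

\end{thebibliography}

\end{document}
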